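\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=blue!60!black]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]

\DeclareMathOperator{\diam}{diam}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Tree}{\textnormal{\textsc{Tree}}}

\title{A Short Proof that Two Trees Cover the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
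A \emph{tree cover} of stretch $t$ for a point set is a family of trees in
which any two of the points are joined, in at least one tree, by a path at most
$t$ times as long as their distance. Le, Milenkovi\'c, Solomon, and Zhang proved
that every finite set in the plane has a Steiner tree cover with two trees and
stretch $\sqrt{26}$.

We give a short proof of their theorem, with the same constant. Each tree
consists of the diagonals of the cells of a quadtree. Any two points are
separated by a diagonal of a cell that contains both, and each of them reaches
its orthogonal projection on that diagonal by a tree path at most five times as
long as the perpendicular. The Cauchy--Schwarz inequality then gives stretch
$\sqrt{5^2+1^2}$.
\end{abstract}

\section{Introduction}

Many questions about distances are easy to answer in a tree. Tree covers carry
these answers over to other metrics, at the price of an approximation factor
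and of consulting several trees.

\begin{definition}\label{def:cover}
Let $P\subset\mathbb{R}^2$ be finite. A \emph{Steiner tree} for $P$ is a finite
tree $T$ whose vertices are placed in the plane and include $P$, each edge
having the Euclidean distance between its ends as its length. A family of such
trees is a \emph{Steiner tree cover} with \emph{stretch} $t$ if for all
$p,q\in P$ some tree $T$ of the family satisfies
\[
  d_T(p,q)\le t\cdot\norm{p-q}.
\]
The cover is \emph{spanning} if its trees have no vertices outside $P$.
\end{definition}

The lower bound $d_T(p,q)\ge\norm{p-q}$ holds in every tree of the family, by
the triangle inequality.

In any fixed dimension, stretch $1+\epsilon$ can be achieved with
$O_\epsilon(1)$ trees. This is the Dumbbell Theorem of Arya et
al.~\cite{ADMSS95}; see \cite{BFN19,CCL24} for an extension to doubling metrics
and for sharper bounds.

\paragraph{Covers with two trees.}
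In the plane, Chan's shifted quadtrees~\cite{Cha98} give constant stretch with
three trees, whereas one tree needs stretch $\Omega(n)$ on a regular
$n$-gon~\cite{RR98}. Three independent works showed in 2025 that two trees
suffice, using closely related constructions.

Le, Milenkovi\'c, Solomon, and Zhang~\cite{LMSZ25} use a quadtree and a rotated
copy of it. They cut each cell into eight triangles and obtain stretch $8$ from
the law of cosines and a case analysis. A second analysis, with further regions
and a halving procedure, lowers this to $\sqrt{26}$. Bikeev, Kupavskii, and
Turevskii~\cite{BKT25} build two trees on an integer grid by repeatedly
bisecting right triangles. They bound the stretch using the law of sines and an
optimization, and then round the input to the leaves of one tree.\footnote{The
arXiv text of \cite{BKT25} states Steiner stretch $5+\epsilon$. The estimate
behind it \cite[Section~3.2]{BKT25} is
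$d_T(x,y)\le 2\sqrt2\,\norm{u-x}+\norm{u-y}$, where $\angle xuy\ge\pi/4$. For
$\norm{u-x}=\sqrt2$, $\norm{u-y}=6/5$ and angle $\pi/4$, the right-hand side
equals $\sqrt{26}\,\norm{x-y}$. So this estimate does not give a constant below
$\sqrt{26}$.} Chen, Tan, and Xu~\cite[Appendix~A]{CTX26a} sketch a proof for
the grid, with an unspecified constant.

More recently, Chervonenkis and Kupavskii~\cite{CK26} and Chen, Tan, and
Xu~\cite{CTX26b} showed that exactly $d$ trees are needed for constant stretch
in $\mathbb{R}^d$; the latter paper also reports a concurrent proof by Wang.
These constructions trisect a grid and do not aim at a small constant. The
known routes to $\sqrt{26}$ thus pass through trigonometric or case-by-case
estimates.

\begin{question}\label{q:simple}
Is there a simple reason why two trees achieve stretch $\sqrt{26}$?
\end{question}

\subsection{Our Contribution}

We answer Question~\ref{q:simple} with a short, self-contained proof of the
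main theorem of \cite{LMSZ25}.

\begin{theorem}[\cite{LMSZ25}]\label{thm:main}
For every finite $P\subset\mathbb{R}^2$ there are two Steiner trees that form a
tree cover of $P$ with stretch $\sqrt{26}$.
\end{theorem}

The new step is Lemma~\ref{lem:projection}, a linear estimate for the path from
a \emph{single} point to its projection on a diagonal. It replaces both stretch
analyses of \cite{LMSZ25} and the trigonometric optimization of \cite{BKT25}.
We never examine the angle that a pair of points subtends, and the input is not
rounded.

The other ingredients come from earlier work. Apart from their leaves, our
trees are the two quadtrees of \cite{LMSZ25}, drawn in the plane with
overlapping edges merged. Bounding the distance to a corner by the diameter of
the smallest suitable cell is an idea found in both \cite{LMSZ25} and
\cite{BKT25}. Choosing the tree by the first segment that separates the pair,
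and routing through that segment, is due to \cite{BKT25}; our
Lemma~\ref{lem:separate} is a compact form of that choice. A generic translation
and gluing at selected grid vertices are also used in \cite{CK26}.

\subsection{Proof overview}

The diagonals of the cells of a square grid form another square grid. Iterating
gives a sequence of grids, whose even terms form one quadtree and whose odd
terms form another. When two points $p,q$ are separated for the first time,
they are separated by a diagonal $\ell$ of a cell in the preceding grid. We use
the tree of that grid, which contains $\ell$ as a straight path.

A point at distance $y$ from $\ell$ lies in a cell of diameter at most $4y$
that is attached to $\ell$ at a corner, and this corner is within $y$ of the
projection of the point. So the point reaches its projection at cost at most
$5y$. Hence the route from $p$ to $q$ through their projections costs at most
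five times the component of $p-q$ across $\ell$, plus the component along
$\ell$.

\section{Tree cover construction}

We build the trees in Section~\ref{sec:construction} and prove
Theorem~\ref{thm:main} in Section~\ref{sec:stretch}.
Section~\ref{sec:prune} contains remarks on the Steiner points, which the proof
does not use. We assume $|P|\ge2$.

\subsection{Steiner tree cover construction}\label{sec:construction}

Let $G_0$ be the grid of lines $x\in\mathbb{Z}$ and $y\in\mathbb{Z}$. Let
$G_{k+1}$ consist of the lines that contain the diagonals of the (closed) cells
of $G_k$. Thus $G_1$ has the lines $x\pm y\in\mathbb{Z}$, and $G_2$ has the
lines $2x\in\mathbb{Z}$ and $2y\in\mathbb{Z}$. The same pattern repeats at every
scale: each $G_k$ is a square grid, and $G_{k+2}$ cuts each cell of $G_k$ into
four equal squares, called its \emph{children}.

Scale and translate $P$ so that it lies in the interior of a cell $R_0$ of
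$G_0$ and of a cell $R_1$ of $G_1$. There are only countably many grid lines,
so after a small generic translation none of them meets $P$.

\begin{lemma}\label{lem:separate}
For any distinct $p,q\in P$, some cell contains both points and has a diagonal
that separates them.
\end{lemma}
\begin{proof}
The points share a cell of $G_0$, but no cell of a sufficiently fine grid. So
for some $k$ they share a cell $S$ of $G_k$ and are separated by a line of
$G_{k+1}$. This line meets the interior of $S$, so it contains a diagonal
of~$S$.
\end{proof}

Fix such a cell and diagonal for each pair. Choose $\delta>0$ so that both
points of every pair are at distance at least $\delta$ from the diagonal fixed
for that pair. The two trees of the cover are $\Tree(R_0)$ and $\Tree(R_1)$, as
defined in Algorithm~\ref{alg:tree}.

\begin{algorithm}[ht]
\caption{A tree for the cell $S$, with a designated vertex at each corner of $S$}
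\label{alg:tree}
\begin{algorithmic}[1]
\Procedure{Tree}{$S$}
\State $o\gets$ the center of $S$
\If{$\diam(S)<\delta$}
  \State \Return the star joining $o$ to the four corners of $S$ and to the
  points of $P\cap S$
\EndIf
\State take the disjoint union of $\Tree(Q)$ over the four children $Q$ of $S$
\State identify the four corner vertices located at $o$
\State \Return this graph; each corner vertex of $S$ is that of the child at
that corner
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:tree}
$\Tree(S)$ is a Steiner tree for $P\cap S$. It contains the two diagonals of
$S$ as straight paths between corner vertices, and these paths meet at $o$.
\end{observation}
\begin{proof}
This is clear for a star. For the induction step, four disjoint trees glued at
one vertex form a tree, and each segment from $o$ to a corner of $S$ is a
diagonal of a child.
\end{proof}

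We view edges as segments, so that every point on a diagonal of $S$ is a point
of $\Tree(S)$, on the path given by Observation~\ref{obs:tree}. The tree of a
child is a subtree of the tree of its parent. We may therefore write $d$ for
the distance in $\Tree(S)$ and in the trees of all descendants of $S$.

\subsection{Stretch analysis}\label{sec:stretch}

In the next two statements, $S$ is a cell on which $\Tree$ is called, $o$ is
its center, and $p\in P\cap S$. Both proofs are by induction on the height of
$S$ in the recursion.

\begin{claim}\label{clm:corner}
Every corner $c$ of $S$ satisfies $d(p,c)\le\diam(S)$.
\end{claim}
\begin{proof}
We have $d(p,o)\le\diam(S)/2$. This is immediate for a star, and otherwise
follows by induction, since $o$ is a corner of the child containing $p$. Now
add $d(o,c)=\diam(S)/2$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $p'$ be the orthogonal projection of $p$ onto a diagonal $\ell$ of $S$. If
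$\norm{p-p'}\ge\delta$, then $d(p,p')\le5\norm{p-p'}$.
\end{lemma}
\begin{proof}
A cell that contains $p$ and meets $\ell$ has diameter at least $\delta$, so
the recursion does not stop at such a cell. In particular, it does not stop at
$S$. Two children of $S$ have half of $\ell$ as a diagonal. If $p$ lies in one
of them, then so does $p'$, and we are done by induction.

Otherwise, choose Cartesian coordinates with origin $o$ and with $\ell$ on the
horizontal axis, so that $p=(x,y)$ with $y>0$ and $p'=(x,0)$; see
Figure~\ref{fig:projection}. Let
\[
  Q_D=\{(u,v): |u|\le v\le D-|u|\}
\]
be the square of diameter $D$ standing on its corner $o$. The child of $S$
containing $p$ has this form, and the child of $Q_D$ at the corner $o$ is
$Q_{D/2}$. Descend through these cells until $p\in Q_D\setminus Q_{D/2}$. Then
$|x|\le y$ and $y>D/2-|x|$, so $D<4y$. All the cells passed have the same
corner vertex $o$, so Claim~\ref{clm:corner} applied to $Q_D$ gives
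\[
  d(p,p')\le d(p,o)+d(o,p')\le D+|x|\le 5y. \qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \fill[gray!20] (-1,1)--(-2,2)--(0,4)--(2,2)--(1,1)--(0,2)--cycle;
  \draw (-2,2)--(0,0)--(2,2)--(0,4)--cycle;
  \draw[dashed] (-1,1)--(0,2)--(1,1);
  \draw[very thick,red!70!black] (-3.5,0)--(3.5,0) node[right] {$\ell$};
  \draw[dotted,thick] (-1.15,1.6)--(-1.15,0);
  \fill (-1.15,1.6) circle (2pt) node[above] {$p$};
  \fill (-1.15,0) circle (2pt) node[below] {$p'$};
  \fill (0,0) circle (2pt) node[below] {$o$};
  \node[left] at (-1.15,0.6) {$y$};
  \node at (0,2.9) {$Q_D$};
  \node at (0,1) {$Q_{D/2}$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:projection}. The shaded region
$Q_D\setminus Q_{D/2}$ lies above height $D/4$.}
\label{fig:projection}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p,q\in P$ be distinct, and let $S$ and $\ell$ be the cell and diagonal
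fixed for them. The cell $S$ is $R_0$, $R_1$, or a descendant of one of them,
and $\diam(S)\ge\delta$. So $\Tree(S)$ is a subtree of one of our two trees.

Let $p',q'$ be the projections of $p,q$ onto $\ell$, and put
$h=\norm{p-p'}+\norm{q-q'}$ and $w=\norm{p'-q'}$. Since $\ell$ separates $p$
from $q$, we have $\norm{p-q}^2=h^2+w^2$. Lemma~\ref{lem:projection},
Observation~\ref{obs:tree}, and the Cauchy--Schwarz inequality give
\[
  d(p,q)\le d(p,p')+d(p',q')+d(q',q)\le 5h+w
  \le\sqrt{26}\,\sqrt{h^2+w^2}=\sqrt{26}\,\norm{p-q}. \qedhere
\]
\end{proof}

\subsection{Pruning Steiner points}\label{sec:prune}

Algorithm~\ref{alg:tree} may place several Steiner vertices at the same point,
but this is easily avoided. If a corner of a smallest cell is the center of a
larger cell of the same tree, then all four copies of it are identified. Every
other copy of a corner is a leaf, and deleting it changes no distance on $P$.
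After these deletions, the vertices of each tree are distinct points of the
plane.

To remove all Steiner points, one can use a theorem of Gupta~\cite{Gup01}: for
every finite tree $T$ with positive edge lengths and every nonempty
$P\subseteq V(T)$, there is a weighted tree $T'$ with vertex set $P$ such that
$d_T\le d_{T'}\le 8d_T$ on $P$. Resetting the edges of $T'$ to their Euclidean
lengths can only shorten them. As noted in \cite{LMSZ25}, this turns
Theorem~\ref{thm:main} into a spanning cover with two trees and stretch
$8\sqrt{26}$. That paper also gives a direct pruning procedure with stretch
$4\sqrt{26}$ and a bounded degree variant, which we do not reprove here.

\begin{thebibliography}{ADMSS95}

\bibitem[ADMSS95]{ADMSS95}
S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid.
Euclidean spanners: short, thin, and lanky. In \emph{STOC}, 1995.

\bibitem[BFN19]{BFN19}
Y.~Bartal, N.~Fandina, and O.~Neiman.
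Covering metric spaces by few trees. In \emph{ICALP}, 2019.

\bibitem[BKT25]{BKT25}
A.~Bikeev, A.~Kupavskii, and M.~Turevskii.
Tree covers of size 2 for the Euclidean plane. arXiv:2508.16875, 2025.

\bibitem[CCL+24]{CCL24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Optimal Euclidean tree covers. In \emph{SoCG}, 2024.

\bibitem[Cha98]{Cha98}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete \& Computational Geometry}, 20, 1998.

\bibitem[CK26]{CK26}
B.~Chervonenkis and A.~Kupavskii.
The minimum size of a Euclidean tree cover. arXiv:2612.47602.

\bibitem[CTX26a]{CTX26a}
Y.~Chen, Z.~Tan, and H.~Xu.
Lower bounds on tree covers. In \emph{ITCS}, 2026. arXiv:2508.10376.

\bibitem[CTX26b]{CTX26b}
Y.~Chen, Z.~Tan, and H.~Xu.
Euclidean tree covers: sparse cover and Assouad--Nagata dimension.
arXiv:2612.50895.

\bibitem[Gup01]{Gup01}
A.~Gupta.
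Steiner points in tree metrics don't (really) help. In \emph{SODA}, 2001.

\bibitem[LMSZ25]{LMSZ25}
H.~Le, L.~Milenkovi\'c, S.~Solomon, and T.~Zhang.
Covering the Euclidean plane by a pair of trees. arXiv:2508.11507, 2025.

\bibitem[RR98]{RR98}
Y.~Rabinovich and R.~Raz.
Lower bounds on the distortion of embedding finite metric spaces in graphs.
\emph{Discrete \& Computational Geometry}, 19, 1998.

\end{thebibliography}

\end{document}
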